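\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{\sc Example}
\newtheorem{de}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Embeddability in the Optimal Dimension]{Embeddability for Cauchy-Riemann Manifolds in the Optimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed strictly pseudoconvex CR manifold of real dimension $d\geq 3$ which embeds in some complex Euclidean space. We prove that $M$ embeds in $\C^d$. In particular, a closed CR 3-manifold with nonnegative CR Paneitz operator and positive CR Yamabe constant is a CR submanifold of $\C^3$. The bound is sharp for every $d$. Nothing is assumed about the singularities of the Stein filling of $M$, and in general the filling does not embed in $\C^d$. The proof keeps the double curves which these singularities force, and arranges that only one of their two branches reaches $M$.
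\end{abstract}

\maketitle

\section{Introduction, Statements and Notation}

For a closed strictly pseudoconvex CR manifold $M$, the embedding problem consists of two questions: does $M$ embed in some $\C^n$, and how small can $n$ be? Much is known about the first. An embedding always exists if $\dim M\geq5$ \cite{BdM}. In dimension three there are nonembeddable examples \cite{R2,BE}, and embeddability is equivalent to closed range of the Kohn Laplacian $\Box_b$ \cite{K}. Chanillo, Chiu and Yang \cite{CCY} showed that $M^3$ embeds if its CR Paneitz operator $P_0$ is nonnegative and its CR Yamabe constant is positive. Takeuchi \cite{T} proved that $P_0\geq0$ whenever $M^3$ embeds. In this paper we find the best bound in the second question.

Let $\dim M=2k-1$. Generic linear projections bring any embedding down to $\C^{2k}$. One more projection creates isolated double points, which survive small perturbations. For smooth manifolds these are removed by Whitney's trick. That trick is not available for CR functions, since they extend holomorphically to a Stein space filling $M$. One may try to embed the filling instead. If it is smooth, the theorem of Eliashberg--Gromov and Sch\"urmann \cite{EG,Sc} (see the survey \cite{F4}) gives $n=[3k/2]+1$, which is again $4$ for a 3-manifold. In general this approach gives no bound, because the singular points can have arbitrarily large embedding dimension.

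The singularities have in fact been used to derive obstructions to embedding 3-manifolds in $\C^3$ \cite{LYY}. Arguments of this kind need the image of the filling to meet $M$ only along its boundary (see Remark \ref{cross}). This holds if $M$ lies on the boundary of a strictly convex domain, but Luk and Yau \cite{LY} found an example where it fails. We make systematic use of such crossings.

We fix some notation. CR manifolds are smooth, closed, connected and strictly pseudoconvex, of dimension $2k-1\geq3$. A CR embedding is a smooth embedding into a complex Euclidean space whose components are CR functions, and $M$ is embeddable if it has one. From now on
\[n=2k-1,\]
so that $n\geq3$ and $n>k$. Suppose $M$ is embeddable. By \cite{HL} and the extension theorems of \cite{O,He} (for $k=2$ see also \cite[Theorem 8.1]{Le2}), there are a normal Stein space $X$ of dimension $k$ with finitely many singular points, and a smooth strictly plurisubharmonic exhaustion $\rho$ of $X$, such that
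\[M=\partial\Omega,\qquad \Omega=\{\rho<0\}\supset X_{\sing},\qquad d\rho\neq0\ \text{on}\ M.\]
Holomorphic convexity of subsets of $X$ always refers to $\cO(X)$.

\begin{de}
A \emph{double pair} of a map $f$ is a pair of distinct points $x,y$ with $f(x)=f(y)$.
\end{de}

Our main result is the CR counterpart of Whitney's embedding of a $d$-manifold in $\R^{2d}$.

\begin{thm}\label{main1}
Let $M$ be a closed strictly pseudoconvex CR manifold of dimension $2k-1$. If $k=2$, assume that $M$ is embeddable. Then $M$ has a CR embedding into $\C^{2k-1}$.
\end{thm}

\begin{cor}\label{main2}
A closed strictly pseudoconvex CR 3-manifold embeds in $\C^3$ if and only if $\Box_b$ has closed range. If its CR Yamabe constant is positive, it embeds in $\C^3$ if and only if $P_0\geq0$.
\end{cor}

The dimension cannot be lowered, even for manifolds with vanishing torsion and positive Webster curvature.

\begin{prop}\label{main3}
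Let $m>2k-2$ be a prime, and let $\Z_m$ act on $S^{2k-1}\subset\C^k$ by scalars. Then $S^{2k-1}/\Z_m$ has no CR immersion into $\C^{2k-2}$.
\end{prop}

\begin{rem}
We do not address the question of which $M$ are hypersurfaces in $\C^k$. See \cite{Le1,CE} for deformations of hypersurfaces in $\C^2$, and \cite{Fa} for the homogeneous case.
\end{rem}

The proof of Theorem \ref{main1} goes as follows. A generic map $X\to\C^n$ has a curve of double pairs, and in general some of its branches must issue from the singular points. We construct a map for which every double pair in $\overline\Omega$ has a point in a fixed compact set $N\subset\Omega$. Such a map is injective on $M$.

Section 2 contains a continuation principle, which we use twice. In section 3 a parity argument on a resolution gives a local map whose double curve splits into an inner and an outer half. We then drive the outer half out of $\overline\Omega$, while the inner half stays in $N$. At this stage the map is only defined near $N$ and near a curve. In section 4 we show that its image can always be made polynomially convex. This allows us, in section 5, to extend the map over $\overline\Omega$ without creating other double pairs.

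Several techniques are borrowed. The induction over bumps and handles follows Forstneri\v c \cite{F2}. It was combined with automorphisms in \cite{AFRW} to construct embeddings in dimensions above $2k$. The Claim in section 3 adapts Wold's method of sending exposed boundary points of a curve to infinity \cite{W,FW1}. Automorphisms depending on a parameter come from \cite{Ku}, and were used to avoid polynomially convex sets in \cite{Ks,FW2}.

\section{The Continuation Principle}

We use Cartan's theorems and the Oka--Weil theorem freely, along with the following consequences. A holomorphically convex compact set has a basis of holomorphically convex neighborhoods. Given one of its neighborhoods, there is a smooth plurisubharmonic $\kappa\geq0$ which vanishes near the set and is positive outside that neighborhood. If a disjoint union $K_1\cup K_2$ of compact sets is holomorphically convex, then so is each $K_i$, and so is $K_1'\cup K_2'$ for any holomorphically convex $K_i'\subset K_i$.

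We also need the following results, in which $m\geq2$.

\smallskip
(T1) (\cite[Theorem 4.1]{F2}, \cite[Theorem 3.2]{F3}.) Let $A,B$ be compact subsets of a reduced complex space $Z$ with $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Suppose that $C=A\cap B$ consists of regular points, and that $A,B,C,A\cup B$ have bases of Stein neighborhoods. For each neighborhood $\widetilde C$ of $C$ there are arbitrarily small neighborhoods $A^\flat,B^\flat$ of $A,B$ with the following property. Every holomorphic $\gamma:\widetilde C\to Z$ close enough to the identity satisfies $\gamma\circ\alpha=\beta$ on $A^\flat\cap B^\flat$, where $\alpha,\beta$ map $A^\flat,B^\flat$ biholomorphically onto open sets and tend to the identity as $\gamma$ does.

(T2) (\cite{AL}.) A biholomorphic map from a convex domain onto a Runge domain in $\C^m$ is a locally uniform limit of automorphisms. Every polynomial vector field on $\C^m$ is a finite sum of complete polynomial vector fields.

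(T3) (\cite{FGR,FL}.) Let $K\subset\C^m$ be polynomially convex. Let $\Gamma$ be a finite union of disjoint smooth arcs, each meeting $K$ at most in one end point. Let $g$ be a smooth embedding of $\Gamma$ which is the identity near $K$ and satisfies $g(\Gamma\setminus K)\cap K=\emptyset$. Then the map equal to the identity on $K$ and to $g$ on $\Gamma$ is a uniform limit of automorphisms of $\C^m$.

(T4) (\cite{F1}.) The complement of a polynomially convex compact set in $\C^m$ is $(m-1)$-connected.

(T5) (\cite{R1}, applied to the Levi polynomial.) Let $\widehat K$ be the polynomial hull of a compact set $K$, and let $p\in\widehat K\setminus K$. No smooth strictly plurisubharmonic function defined near $p$ has a local maximum on $\widehat K$ at $p$.
\smallskip

By a \emph{domain} we mean a set $\{\psi\leq0\}$, where $\psi$ is smooth and strictly plurisubharmonic on a Stein Runge open subset of $X$, and $\{\psi\leq\epsilon\}$ is compact for some $\epsilon>0$. Domains are holomorphically convex. Fix a holomorphically convex compact set $D\supset X_{\sing}$.

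\begin{de}\label{bump}
Domains $A=\{\psi\leq0\}\subset A'=\{\psi'\leq0\}$ form a \emph{bump} if there are an open set $U$ with $\overline U\cap D=\emptyset$, holomorphic coordinates $z$ near $\overline U$ in which $U$ is convex, and a closed disc $\Delta\subset\C$, such that:
\begin{enumerate}
\item[(i)] $\psi$ and $\psi'$ are convex on $\overline U$, and agree outside a compact subset of $U\cap\{z_1\in\Int\Delta\}$;
\item[(ii)] both are positive on $\partial U\cap\{z_1\in\Delta\}$ and negative on $\Delta\times\{0\}\subset U$;
\item[(iii)] $Q\cup D$ is holomorphically convex for every compact convex $Q\subset U$.
\end{enumerate}
A \emph{handle} on a domain $A$ is a closed ball $E\subset\R^j\times\{0\}$, $0\leq j\leq k$, in a holomorphic chart disjoint from $D$, such that $E\cap A=\partial E$.
\end{de}

For a bump we always write
\[B=A'\cap U\cap\{z_1\in\Delta\},\qquad C=A\cap B.\]
These sets are compact and convex, $A'=A\cup B$, and $\overline{A\setminus B}$ is disjoint from $\overline{B\setminus A}$. Thus (T1) applies to $A$ and $B$.

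\begin{prop}\label{cont}
Let $c\geq0$ be a regular value of $\rho$, and put $D_c=D\cap\{\rho\leq c\}$. Let $\cA$ be a family of compact subsets of $X$ with the following properties, where $A$ denotes any domain in $\cA$ containing $D_c$.
\begin{enumerate}
\item Compact subsets of members of $\cA$ are in $\cA$, and every member has a neighborhood in $\cA$.
\item $D_c\in\cA$.
\item If $A\subset A'$ is a bump, then $A'\in\cA$.
\item If $E$ is a handle on $A$ and $S$ is a holomorphically convex compact set with $D_c\cup E\subset S\subset A\cup E$, then $S\in\cA$.
\end{enumerate}
Then $\{\rho\leq c\}\in\cA$.
\end{prop}

\begin{proof}
We may take $c=0$.

\emph{Step 1.} Let $\theta\geq0$ be smooth and zero near $D$. Suppose that $\varphi_t=\varphi-t\theta$, $a\leq t\leq b$, define domains containing $D_0$, and that $d\varphi_t\neq0$ on $\{\varphi_t=0\}\cap\supp\theta$. We claim that if $\{\varphi_a\leq0\}\in\cA$, then $\{\varphi_b\leq0\}\in\cA$. By (1) it suffices to treat a value $t_0$, assuming the claim for all $t<t_0$.

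Let $q\in\{\varphi_{t_0}=0\}\cap\supp\theta$. In suitable coordinates centered at $q$,
\[\varphi_{t_0}=-\lambda\operatorname{Re}w_1+|w|^2+o(|w|^2),\qquad\lambda>0.\]
Let $U$ be a small coordinate ball, on whose closure $\varphi_{t_0}$ is strongly convex. Condition (iii) holds for small $U$, because $D\cup\{q\}$ is holomorphically convex. For small $\eta>0$, the restriction of $\varphi_{t_0}$ to the hyperplane $w_1=\eta w_2$ is positive on $\partial U$ and negative at some point of $U$. Take affine coordinates $z$ centered at that point, with $z_1=w_1-\eta w_2$. Then (ii) holds for $\varphi_{t_0}$ and a small disc $\Delta$ about $0$.

Cover $\{\varphi_{t_0}=0\}\cap\supp\theta$ by finitely many of the sets $U\cap\{z_1\in\Int\Delta\}$. Choose cut-off functions $\chi_l$ supported in them, whose sum is at most $1$ and equals $1$ near this compact set. For small $s>0$ the functions
\[\varphi_{t_0}+s\theta(1-\chi_1-\dots-\chi_l)\]
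define a chain of bumps from $\{\varphi_{t_0-s}\leq0\}$ to $\{\varphi_{t_0}\leq0\}$. The claim follows from (3).

\emph{Step 2.} Choose a smooth plurisubharmonic $\kappa\geq0$ which vanishes near $D$ and satisfies $\{\kappa=0,\ \rho\leq0\}\in\cA$. Then $A_t=\{\rho+t\kappa\leq0\}$ is in $\cA$ for some large $t=t_1$.

Consider the critical points of the functions $\rho+t\kappa$, $0\leq t\leq t_1$, which lie on their zero levels and in $\supp\kappa$. Since $d\kappa=0$ where $\kappa=0$, they form a compact subset of $\{\kappa>0,\ \rho<0\}$, and they are critical points of $-\rho/\kappa$. We perturb $\rho$ slightly near this set, without changing $A_0$. We may then assume that they are nondegenerate, that they occur at distinct values of $t$, and that near each of them $\rho+t\kappa$ is a quadratic form in holomorphic coordinates.

Let $t_*$ be the infimum of the $t\geq0$ with $A_t\in\cA$. By (1) it suffices to show that $A_{t_*}\in\cA$. This follows from Step 1 unless $\psi=\rho+t_*\kappa$ has one of the above critical points, say $q$.

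\emph{Step 3.} By the normal form for strictly plurisubharmonic quadratic forms, there are coordinates $(x'+iy',z'')\in\C^j\times\C^{k-j}$ centered at $q$ in which
\[\psi=\mathcal Q-|x'|^2,\qquad \mathcal Q=\sum_{i\leq j}\lambda_iy_i^2+\mathcal Q''(z''),\qquad\lambda_i>1,\]
with $\mathcal Q''$ positive definite. Let $\theta$ be a cut-off function supported in this chart and equal to $1$ on a ball $\mathbb B$ about $q$. For small $s>0$, Step 1 with the function $(1-\theta)\kappa$ leads from $\{\psi+s\kappa\leq0\}$ to $\{\psi+s\theta\kappa\leq0\}$. Hence $\{\psi+s\theta\leq0\}\in\cA$ for every $s>0$.

We now use the modification of $\psi$ from \cite[section 6]{F2}. Given a small $c_1>0$, choose a smooth convex function $h$ which vanishes on some interval $[0,c_0]$, has $h'=1$ on $[c_1,\infty)$, and satisfies $h'+2th''<\min\lambda_i$. It suffices to let $h'$ increase slowly as a function of $\log t$. Then $\sigma(t)=t-h(t)$ is nondecreasing, and equals a constant $\sigma_1<c_1$ for $t\geq c_1$. On $\{\psi<2c_1\}$ put
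\[\tau=\psi+\sigma(|x'|^2)=\mathcal Q-h(|x'|^2)\ \text{ in }\mathbb B,\qquad \tau=\psi+\sigma_1\theta\ \text{ elsewhere}.\]
For small $c_1$ the two formulas match, and the functions $\tau-t\theta$, $0\leq t\leq c_1$, are strictly plurisubharmonic.

The set $E=\{y'=0,\ z''=0,\ |x'|^2\leq c_0\}$ is a handle on $\{\psi+c_0\theta\leq0\}$, and
\[D_0\cup E\subset\{\tau\leq0\}\subset\{\psi+c_0\theta\leq0\}\cup E.\]
By (4) and (1), $\{\tau-t\theta\leq0\}\in\cA$ for small $t>0$. All critical points of $\tau$ in $\mathbb B$ have $\tau=0$, and there are none of $\tau-t\theta$ in $\supp\theta\setminus\mathbb B$. So Step 1 gives $\{\tau-c_1\theta\leq0\}\in\cA$. This set contains $\{\psi\leq0\}=A_{t_*}$.
\end{proof}

\section{The Double Curve}

\begin{de}\label{carry}
Let $N\subset\Omega$ be compact, with $X_{\sing}\subset\Int N$. A compact set $A$ \emph{carries a double curve} if there are
\begin{itemize}
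\item an open set $O\supset A\cup N$ and a closed analytic curve $\Lambda\subset O$, possibly empty,
\item a holomorphic map $f$ from a neighborhood of $N\cup\Lambda$ to $\C^n$, which is an immersion outside $X_{\sing}$,
\item a compact set $N'\subset\Int N$,
\end{itemize}
such that every double pair of $f$ consists of a point of $\Lambda$ and a point of $N'$.
\end{de}

A generic map near a singular point may fail this condition. It can fold a curve two-to-one onto its image, and then the two points of a double pair cannot be told apart. We exclude this by a parity argument.

\begin{prop}\label{local}
There is a holomorphically convex $N$ as above which itself carries a double curve.
\end{prop}

\begin{proof}
Let $G$ be a small Stein neighborhood of a singular point $p$. By Hironaka's theorem there is a resolution $Y\to G$, obtained by blowing up over $p$, whose exceptional divisor $\mathcal E=\sum\mathcal E_i$ has simple normal crossings. There is an effective divisor $Z_0$ supported on $\mathcal E$ with $-Z_0$ relatively ample. For large $\ell$ the bundle $\mathcal L=\cO(-2\ell Z_0-\mathcal E)$ is relatively very ample. The point of this choice is that \emph{all multiplicities $m_i$ of $2\ell Z_0+\mathcal E$ are odd}.

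Sections of $\mathcal L$ are holomorphic functions on $G$, by normality. After shrinking $G$, take finitely many sections generating $\mathcal L$ and embedding $Y$ over $G$. Multiply them by all polynomials of degree at most two in embedding coordinates of $G$. The span $\mathcal V$ of these products generates the 1-jets of $\mathcal L$ at every point of $Y$. It also takes arbitrary values at any three points of $G\setminus\{p\}$. Choose $f\in\mathcal V^n$ generically. Counting dimensions, with $n=2k-1$, gives the following.
\begin{enumerate}
\item[(a)] The components of $f$ have no common zero as sections of $\mathcal L$. So $f^{-1}(0)=\{p\}$, and $f$ defines a map $[f]:Y\to\mathbb P^{n-1}$.
\item[(b)] In $G\setminus\{p\}$, the points where $f$ is not immersive have dimension at most $k-(n-k+1)=0$. The double pairs have dimension at most $2k-n=1$. The triples of distinct points with one image have dimension at most $3k-2n\leq0$.
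\item[(c)] Each $[f]|_{\mathcal E_i}$ is an immersion, since failure has codimension $k>\dim\mathcal E_i$. The map $[f]$ is immersive along each $\mathcal E_i\cap\mathcal E_j$, since failure has codimension $k-1>k-2$.
\end{enumerate}
The sets in (b) have analytic closures. After shrinking $G$, therefore, $f$ is an immersion off $p$, no fiber has three points, and the ordered double pairs lie on finitely many branches $t\mapsto(x(t),y(t))$ through $(p,p)$. As no fiber has three points, $x$ is injective on each branch, and the curves $x$ from different branches meet only at $p$.

We claim that no branch is preserved by interchanging $x$ and $y$. Otherwise $y(t)=x(-t)$ in a suitable parameter, and $f(x(t))$ is even in $t$. Lift $x$ to $Y$, and let $e=x(0)\in\mathcal E$. If $[f]$ is immersive at $e$, then $x(t)=x(-t)$, which is false. If not, (c) shows that $e$ lies on exactly one $\mathcal E_i$. We may assume that $f_1$ generates $\mathcal L$ at $e$, so that $f_1=w^{m_i}$ for a local equation $w$ of $\mathcal E_i$. By (c), $w$ and $k-1$ of the ratios $f_l/f_1$ are coordinates at $e$. The ratios are even along $x$. Also $w(x(-t))=\zeta\, w(x(t))$ for a constant $\zeta$ with $\zeta^{m_i}=1$ and $\zeta^2=1$. Since $m_i$ is odd, $\zeta=1$. Again $x(t)=x(-t)$, and the claim is proved.

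Choose one branch $(x_i,y_i)$ from each interchanged couple. Do this at every singular point, translating the maps so that their images are disjoint. Let $\Lambda_x$ and $\Lambda_y$ be the unions of the curves $x_i$ and $y_i$. They meet only in $X_{\sing}$.

Let $N'$ be the intersection of $X_{\sing}\cup\Lambda_y$ with a small holomorphically convex neighborhood of $X_{\sing}$. It is holomorphically convex, and contains all $y_i(t)$ with $|t|\leq r$, for some $r>0$. A thin enough neighborhood $O$ of $N'$ contains no $x_i(t)$ with $|t|\geq r$. Take $\Lambda=\Lambda_x\cap O$, restrict $f$ to $O$, and let $N\subset O$ be a holomorphically convex neighborhood of $N'$.
\end{proof}

We fix this $N$ for the rest of the paper. It is empty if $X$ is smooth.

\begin{prop}\label{global}
Every compact subset of $X$ carries a double curve.
\end{prop}

\begin{proof}
We apply Proposition \ref{cont} with $D=N$ and $c$ large to the family of compact sets carrying a double curve. Property (1) is clear, and (2) is Proposition \ref{local}. Let $A=\{\psi\leq0\}\supset N$ be a domain with data $O,\Lambda,f,N'$.

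\emph{Handles.} Let $E$ be a handle on $A$. Finitely many holomorphic vector fields on $X$, vanishing on $X_{\sing}$, span the tangent spaces along $E$. Transport the data by a generic small composition of their flows. Since $\dim_\R\partial E+2<2k$, we obtain $\Lambda\cap\partial E=\emptyset$. For small $\epsilon>0$, the set $\Lambda\cap\{\psi\leq\epsilon\}$ then misses a neighborhood of $E$. So $\Lambda\cap\{\psi<\epsilon\}$ is closed in a neighborhood of $A\cup E$, which gives (4).

\emph{Bumps.} Let $A\subset A'$ be a bump, and regard $U$ as a subset of $\C^k$. By Sard's theorem we can choose a small $\epsilon>0$ and a disc $\Delta_1$ slightly larger than $\Delta$ with the following properties. The set $\{\psi\leq\epsilon\}$ lies in $O$. The curve $\Lambda$ is smooth along $\{\psi=\epsilon\}$ and crosses it transversally. The resulting circles are transversal to $\{z_1\in\partial\Delta_1\}$ in $U$. Put
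\[Q=\{\psi\leq\epsilon\}\cap U\cap\{z_1\in\Delta_1\},\]
and define $Q'$ in the same way with a slightly larger $\epsilon$. Both sets are compact and convex, and $C\subset\Int Q$.

Let $P=\Lambda\cap Q'$. Then $\overline{P\setminus Q}$ consists of finitely many thin rectangles and annuli. The boundary of $P$ in $\Lambda$ consists of a part in $Q$ lying over $\partial\Delta_1$, together with disjoint curves $\mu_1,\dots,\mu_r$, whose corners we round off. Each $\mu_i$ is either a circle disjoint from $Q$, or an arc meeting $Q$ only in its two end points, which lie over $\partial\Delta_1$. Fix a compact convex neighborhood $T$ of $B$ lying over $\Int\Delta_1$.

\smallskip
\emph{Claim.} We can enlarge $P$ within $\Lambda\cap U\cap\{\psi>\epsilon\}$ by attaching a thin tongue to each $\mu_i$, and find points $p_i$ on the new curves $\mu_i$ and a map $\Phi$ into $\C^k$, such that:
\begin{itemize}
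\item $\Phi$ is holomorphic and injective off a hypersurface which meets $P\cup Q$ only in the $p_i$;
\item $\Phi$ is as close as we please to the identity on $Q$;
\item $\Phi(z)\to\infty$ as $z\to p_i$ in $P$, and the rest of $\partial P$ is mapped outside $T$.
\end{itemize}

\smallskip
To prove this, attach to each $\mu_i$ a short arc in $\Lambda$ leaving $Q'$. By (T3), an automorphism $\phi_0$ close to the identity on $Q'$ stretches these arcs so that their $z_1$-projections leave a large disc containing $z_1(Q')$, and are disjoint outside that disc. Thicken the arcs to thin tongues in $\Lambda$. Shape the $i$-th tongue so that $|z_1\circ\phi_0|$ attains its maximum on it at a single smooth boundary point $p_i$, where $z_1\circ\phi_0$ is a coordinate on $\Lambda$. With $a_i=z_1(\phi_0(p_i))$, the hyperplane $z_1=a_i$ meets $\phi_0(P\cup Q)$ only in $\phi_0(p_i)$. For small $\epsilon_i\neq0$ put
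\[R(z)=\Big(z_1,\ z_2+\sum_i\frac{\epsilon_i}{z_1-a_i},\ z_3,\dots,z_k\Big).\]

The set $K=R\phi_0(Q)$ is polynomially convex, since it lies over a disc containing no $a_i$. The curves $R\phi_0(\mu_i\setminus\{p_i\})$ have $2r$ unbounded ends. For generic $\arg\epsilon_i$, the $z_2$-projections of these ends have distinct asymptotic directions. So for large $R_0$, the parts of the curves in $\{|z_2|\geq R_0\}$ are graphs over disjoint arcs, along which $|z_2|$ increases to infinity.

The remaining parts form a union $\Gamma$ of disjoint arcs, each meeting $K$ at most in one end point. These end points lie outside $T$. Shrink the attached arcs into short initial segments, and move the other arcs far away. By (T3) we get an automorphism $\phi$, close to the identity on $K$, such that the polynomially convex set $T'=\phi^{-1}(T)$ misses $\Gamma$.

It remains to move the ends off $T'$. Each end starts at a point outside $T'$. In the hyperplane $z_2=\text{const}$ through that point, the complement of $T'$ is connected. So we can join the point within this complement to a point far from $T'$. Let the other $k-1$ coordinates run through this path while $z_2$ moves a very short distance along its arc, and then keep them constant. This gives a new graph over the same arc, which misses $T'$.

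Choose $R_1>R_0$ with $T'\subset\{|z_2|<R_1\}$. Apply Mergelyan's theorem on the union of the disc $\{|z_2|\leq R_0\}$ and the arcs, cut off at $|z_2|=R_1$. We obtain a shear $\Sigma(z)=z+g(z_2)$, where $g$ is polynomial and $g_2=0$. It is arbitrarily close to the identity for $|z_2|\leq R_0$, and up to $|z_2|=R_1$ it takes the ends close to the new graphs. Beyond $R_1$ the ends miss $T'$, because $\Sigma$ preserves $z_2$. The map $\Phi=\phi\circ\Sigma\circ R\circ\phi_0$ proves the Claim.

\smallskip
Now apply (T1) with $\widetilde C\Subset\Int Q$, $A^\flat\Subset\{\psi<\epsilon\}$, $B^\flat\Subset\Int T$ and $\gamma=\Phi$. These neighborhoods are fixed before $\Phi$ is chosen. We get $\Phi\circ\alpha=\beta$ on $A^\flat\cap B^\flat$. By the Claim, $\Phi(P)\cap\Int T$ is a closed curve in $\Int T$. Since $P=\Lambda$ in $\Int Q$, the curves
\[\alpha^{-1}(\Lambda)\subset A^\flat,\qquad\beta^{-1}(\Phi(P))\subset B^\flat\]
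agree on the overlap. They form a closed curve $\Lambda'$ in $A^\flat\cup B^\flat$. The maps $\alpha$ and $\Phi^{-1}\circ\beta$ together define a locally biholomorphic map $\Theta$ near $N\cup\Lambda'$, with $\Theta^{-1}(\Lambda)=\Lambda'$ there.

We check that $\Theta$ is injective on $N\cup(\Lambda'\cap A')$. It suffices to consider $x\in A\setminus B$ and $y\in B\setminus A$ with $\Theta(x)=\Theta(y)=p$. Then $p\in P\cap\{\psi<\epsilon\}\subset Q$. So $x$ is close to $p$, and $y=\beta^{-1}\Phi(p)$ is also close to $p$. This is impossible, since $A\setminus B$ and $B\setminus A$ are a fixed positive distance apart.

Hence $\Theta$ is injective on a neighborhood of this compact set. There $\Theta^{-1}(N')$ lies in a compact subset of $\Int N$, because $\alpha$ is close to the identity and $U\cap N=\emptyset$. After restriction to a small neighborhood of $A'$, the curve $\Lambda'$ and the map $f\circ\Theta$ show that $A'$ carries a double curve. This gives (3).
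\end{proof}

\section{Polynomial Convexity of the Image}

By Proposition \ref{global}, the set $\{\rho\leq1\}$ carries a double curve $\Lambda$, with a map which we now call $f_0$. The set $N\cup(\Lambda\cap\overline\Omega)$ is holomorphically convex. Indeed, let $x\in\overline\Omega$ lie outside it. Take $g,h\in\cO(\{\rho<1\})$ with $g(x)=h(x)=1$, $g=0$ on $\Lambda$ and $|h|<1$ on $N$. For large $\ell$, the function $gh^\ell$ separates $x$ from the set.

From now on $D$ is a holomorphically convex compact neighborhood of $N\cup(\Lambda\cap\overline\Omega)$, contained in the domain of $f_0$.

\begin{de}
Let $A\supset N$ be compact. A holomorphic map from a neighborhood of $A$ to $\C^n$ is \emph{admissible on $A$} if it is immersive at every point of $A\setminus\Int N$, and each of its double pairs in $A$ has both points in $\Int D$ and at least one point in $\Int N$.
\end{de}

Thus $f_0$ is admissible on $D\cap\overline\Omega$. If $f$ is admissible on $A$, then $f$ and all maps close to it near $A$ are admissible on a neighborhood of $A$. For a limit of forbidden double pairs is either a forbidden double pair, or a point of $A\setminus\Int N$ where $f$ is not immersive.

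\begin{prop}\label{hull}
Let $A\supset N$ be a domain with an admissible map. Then there is an admissible map $F$ on $A$ such that $F(A)$ is polynomially convex. Moreover, $F(C)$ is polynomially convex for every compact $C\subset A\setminus D$ such that $C\cup D$ is holomorphically convex.
\end{prop}

\begin{proof}
Write $A=\{\psi\leq0\}$, and choose $\epsilon>0$ such that the given map $f$ is admissible on the compact set $\{\psi\leq\epsilon\}$. On the Stein space $W=\{\psi<\epsilon\}$ put $u=\psi/\epsilon-1$. Then $u<0$ and $A=\{u\leq-1\}$. Fix $\delta>0$ with $(3k+4)\delta<1$.

Since $n>k$, there is a proper holomorphic map $f_1:W\to\C^n$ \cite{Bi}. Let
\[F=f+\eta f_1+f_2,\]
where $\eta\neq0$ is small and $f_2$ is a small generic cubic polynomial map in embedding coordinates of a neighborhood of $\overline W$. The map $F$ is proper, because $f$ and $f_2$ are bounded. It is admissible on $\{u\leq-\delta\}$. Cubic polynomials take arbitrary values at four points, and $4k<3n$. So for generic $f_2$, every fiber of $F$ has at most three points.

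The image $V=F(W)$ is a closed analytic set. On it define
\[\mu(p)=\min_{F(x)=p}u(x),\qquad\nu(p)=\sum_{F(x)=p}u(x),\]
without multiplicities. For $0<t\leq1$ put $K_t=\{\mu\leq-t\}=F(\{u\leq-t\})$. These sets are compact, and $K_1=F(A)$. A point $p\notin K_1$ has at most one preimage in $\{u\leq-\delta\}$, since every double pair there meets $N\subset A$. Therefore
\begin{equation}\label{munu}
\nu\leq\mu\ \text{ on }V,\qquad\mu\leq\nu+3\delta\ \text{ on }V\setminus K_1.
\end{equation}

As $F$ is finite, there are closed analytic sets $V=V_k\supset\dots\supset V_0\supset V_{-1}=\emptyset$ such that each $S_j=V_j\setminus V_{j-1}$ is a manifold over which $F$ is an unbranched covering. On $S_j$ the function $\mu$ is continuous, and $\nu$ is smooth and plurisubharmonic. Let $H\subset V$ be the polynomial hull of $K_1$. We use the following maximum principle.

\smallskip
$(*)$ \emph{Suppose $H\subset K_t\cup V_j$. Let $w\leq0$ be continuous on $S_j$, and smooth and plurisubharmonic near each point of $(H\cap S_j)\setminus K_t$. If $w\leq-t$ on $K_t\cap S_j$, then $w\leq-t$ on $H\cap S_j$.}
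\smallskip

To see this, let $g$ be a tuple of entire functions whose common zero set near $H$ is $V_{j-1}$. For $s>0$, the function $w+s(\log|g|^2+|z|^2)$ attains its maximum over $H\cap S_j$ at some point $p$. Suppose $p\notin K_t$. Then $H\subset S_j$ near $p$. Extending $w$ by a local holomorphic retraction onto $S_j$, we contradict (T5). So $p\in K_t$, and $(*)$ follows as $s\to0$.

First take $w=\nu$. By $(*)$ and \eqref{munu}, the inclusion $H\subset K_t\cup V_j$ implies $H\subset K_{t-3\delta}\cup V_{j-1}$. Starting from $t=1$ and $j=k$, we get
\[H\subset K_{1-3(k+1)\delta}\subset\{\mu<-\delta\}.\]
It follows that near a point of $(H\cap S_j)\setminus K_1$, the minimum defining $\mu$ is attained on a single sheet of the covering. So $\mu$ is smooth and plurisubharmonic there. Now apply $(*)$ with $w=\mu$ and $t=1$, for $j=k,\dots,0$ in turn. This gives $H=K_1$.

For the last assertion, let $H'\subset F(A)$ be the hull of $F(C)\cup F(A\cap D)$. Let $v\geq0$ be any smooth plurisubharmonic function on $X$ vanishing on $C\cup D$. It vanishes on all double pairs in $A$, so it descends to a continuous function on $F(A)$. Near a point where this function is positive, $F(A)$ lies in a submanifold on which it is plurisubharmonic. Applying (T5) to $v+s|z|^2$ with $s$ small, we see that $v=0$ on $H'$. Since $v$ was arbitrary, $H'=F(C)\cup F(A\cap D)$. This union is disjoint, so $F(C)$ is polynomially convex.
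\end{proof}

\section{The Embedding Theorem}

We now extend admissible maps over bumps and handles. For a bump, the coordinate $z_1$ cuts $C$ off from the rest of $A$. Automorphisms preserving $z_1$ can then move the image of $B$ away from the rest of the image.

\begin{prop}\label{extb}
Let $A\subset A'$ be a bump with $N\subset A$. If $A$ has an admissible map, then so does $A'$.
\end{prop}

\begin{proof}
By Proposition \ref{hull}, we may assume that $f$ is admissible on $A$ and that $f(A)$ and $f(C)$ are polynomially convex. Identify $U$ with a subset of $\C^k\times\{0\}\subset\C^n$, and let $\pi:\C^n\to\C$ be the first coordinate.

\emph{Step 1: choice of neighborhoods.} The map $f$ embeds a convex neighborhood of $C$ in $U$, with trivial normal bundle. So it extends to a biholomorphic map $h_0$ on a neighborhood of $C$ in $\C^n$. On a polynomially convex neighborhood of $f(C)$, the inverse $h_0^{-1}$ is a limit of polynomial maps. Hence $h_0$ maps small convex neighborhoods of $C$ onto Runge domains. By (T2) there is a convex open set $G\supset C$ such that $h_0$ is a uniform limit of automorphisms on $\overline G$. No double pair of $f$ in $A$ meets $C$, so we may take $G$ so small that
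\begin{equation}\label{sheet}
x\in A,\quad w\in\overline G,\quad f(x)=h_0(w)\quad\Longrightarrow\quad w=x\in U.
\end{equation}

Choose a closed disc $\Delta_0\subset\Int\Delta$ whose interior contains $\pi(\overline{B\setminus A})$. By \eqref{sheet},
\begin{equation}\label{apart}
f(\overline{A\setminus B})\cap h_0\big(\overline G\cap\pi^{-1}(\Delta_0)\big)=\emptyset,
\end{equation}
and $f(A)$ misses $h_0(\partial G\cap\pi^{-1}(\Delta))$. Let $Q$ and $T$ be the sums of $C$ and $B$ with a closed polydisc of radius $\epsilon$ about $0$. They have the same projection $\Delta_\epsilon$, a disc, and $\Delta_\epsilon\times\{0\}\subset Q$. We choose a polynomially convex neighborhood $K$ of $f(A)$, and then $\epsilon$, so that
\[K\cap h_0\big(\partial G\cap\pi^{-1}(\Delta_\epsilon)\big)=\emptyset,\qquad Q\subset G,\qquad h_0(Q)\subset\Int K.\]

\emph{Step 2: separation.} Let $g$ be an automorphism close to $h_0$ on $\overline G$. The set $g^{-1}(K)\cap\pi^{-1}(\Delta_\epsilon)$ is polynomially convex, contains $Q$, and misses $\partial G$. Let $L$ be its part outside $G$. Then $Q\cup L$ is a disjoint union and is polynomially convex.

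Write points of $\C^n$ as $(z_1,\zeta)$, and put $\delta_s(z_1,\zeta)=(z_1,s\zeta)$. Fix $s\in(0,1)$ with $\delta_s(T)\subset Q$. Consider the holomorphic vector field equal to $-\zeta\cdot\partial_\zeta$ near $Q$ and to $0$ near $L$. Its forward flow preserves $Q\cup L$. At time $\log(1/s)$ the flow is $\delta_s$ on $Q$ and the identity on $L$.

Approximate this field on a neighborhood of $Q\cup L$ by a polynomial field tangent to the fibers of $\pi$. The fibers have dimension $n-1\geq2$. So by (T2), applied to the coefficient of each power of $z_1$, the polynomial field is a finite sum of complete fields tangent to the fibers. Composing their flows for short times, we obtain an automorphism $\phi$ with $\pi\circ\phi=\pi$, which is as close as we please to $\delta_s$ on $Q$ and to the identity on $L$. In particular $\phi(L)\cap Q=\emptyset$. Thus $\Psi=\phi^{-1}\circ\delta_s$ satisfies
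\begin{equation}\label{avoid}
\pi\circ\Psi=\pi,\qquad\Psi(T)\cap L=\emptyset,
\end{equation}
and $\Psi$ is close to the identity on compact subsets of $\Int Q$. The automorphism $h=g\circ\Psi$ is therefore as close as we please to $h_0$ on a fixed neighborhood of $C$.

\emph{Step 3: gluing.} Take small neighborhoods $V_A,V_B$ of $A,B$ in $X$. Let $Z_A\subset V_A\times\C^n$ be a thin tube about the graph of $f$, and $Z_B\subset V_B\times\C^n$ a thin tube about the graph of the inclusion $U\subset\C^n$. Identify $(x,w)\in Z_B$ with $(x,h_0(w))$ whenever the latter lies in $Z_A$. The graph of this identification is closed in $Z_A\times Z_B$, so we obtain a Hausdorff complex space $Z$. It does not depend on $h$.

The two graphs form a closed embedding $\iota:V_A\cup V_B\to Z$. By Siu's theorem \cite{Si}, the images of $A,B,C,A'$ have bases of Stein neighborhoods in $Z$. Let $w_A,w_B$ be the second projections of $Z_A,Z_B$. Apply (T1) to $\iota(A)$, $\iota(B)$ and the map given in $Z_B$ by $\gamma(x,w)=(x,h^{-1}h_0(w))$. Since $h\circ w_B\circ\gamma=w_A$, the formulas
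\[\widetilde f=w_A\circ\alpha\circ\iota\ \text{ near }A,\qquad\widetilde f=h\circ b\ \text{ near }B,\qquad b=w_B\circ\beta\circ\iota,\]
define a holomorphic map near $A'$. On fixed neighborhoods of $A$ and $B$, the map $\widetilde f$ is close to $f$ and $b$ is close to the inclusion. So we may assume that $\widetilde f$ is admissible on $A$ and embeds a neighborhood of $B$, and that
\[\widetilde f(A)\subset K,\qquad b(B)\subset T,\qquad \pi(b(B\setminus A))\subset\Delta_0.\]

Suppose that $\widetilde f(x)=\widetilde f(y)=p$, with $x\in A\setminus B$ and $y\in B\setminus A$. The point $g^{-1}(p)=\Psi(b(y))$ lies in $g^{-1}(K)\cap\pi^{-1}(\Delta_0)$. By \eqref{avoid} it is not in $L$, so it is in $G$. Hence
\[\widetilde f(x)\in g\big(\overline G\cap\pi^{-1}(\Delta_0)\big).\]
This contradicts \eqref{apart} when $g$ is close to $h_0$ and $\widetilde f$ is close to $f$. So $\widetilde f$ is admissible on $A'$.
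\end{proof}

\begin{prop}\label{exth}
Let $E$ be a handle on a domain $A\supset N$ which has an admissible map. Then every holomorphically convex compact set $S$ with $N\cup E\subset S\subset A\cup E$ has an admissible map.
\end{prop}

\begin{proof}
By Proposition \ref{hull} we may assume that $f$ is admissible on $A$, with $f(A)$ polynomially convex. Since $E\cap D=\emptyset$, the map $f$ embeds a collar of $\partial E$ in $E$, and the image meets $f(A)$ only along $f(\partial E)$. By (T4) it extends from the collar to a smooth map $f_1:E\to\C^n$ with $f_1(E\setminus\partial E)\cap f(A)=\emptyset$. For $j<i\leq k$, extend $\partial f/\partial z_i$ from the collar to a smooth map $v_i:E\to\C^n$.

We have $2j<2n$, and the complex $n\times k$ matrices of rank less than $k$ have real codimension $2k>j$. So after a small perturbation away from a thinner collar, $f_1$ is injective and the vectors
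\[\partial f_1/\partial x_1,\dots,\partial f_1/\partial x_j,\ v_{j+1},\dots,v_k\]
are everywhere linearly independent over $\C$. Approximate $f$ near $A$ by a map holomorphic on $X$, and adjust $f_1$ and the $v_i$ on the collar. We may then assume that $f$ is holomorphic on $X$, with these properties of $f_1$ and the $v_i$ unchanged.

The maps $\eta=f_1-f$ and $\eta_i=v_i-\partial f/\partial z_i$ have compact support in the interior of $E\subset\R^j$. Let $\eta^\epsilon$ and $\eta_i^\epsilon$ be their convolutions with the Gaussian $(\pi\epsilon)^{-j/2}e^{-|x|^2/\epsilon}$. They extend to entire maps of $z'=(z_1,\dots,z_j)$. Put
\[H_\epsilon=\eta^\epsilon(z')+\sum_{i>j}z_i\,\eta_i^\epsilon(z').\]
As $\epsilon\to0$, $H_\epsilon$ tends to $0$ uniformly on a fixed neighborhood of $\partial E$ in $X$.

Write a Stein neighborhood of $S$ as $O_A\cup O_E$, where $O_A\supset S\cap A$, $O_E\supset E$, and $O_A\cap O_E$ lies in that neighborhood of $\partial E$. By Theorem B and the open mapping theorem, $H_\epsilon=a_\epsilon-b_\epsilon$ on the overlap, with $a_\epsilon\to0$ on $O_A$ and $b_\epsilon\to0$ on $O_E$. Define $F_\epsilon=f+a_\epsilon$ on $O_A$ and $F_\epsilon=f+H_\epsilon+b_\epsilon$ on $O_E$. Then $F_\epsilon\to f$ near $S\cap A$. Along $E$ we have $F_\epsilon\to f_1$ in $C^1$, and $\partial F_\epsilon/\partial z_i\to v_i$ for $i>j$. So $F_\epsilon$ is admissible on $S$ for small $\epsilon$.
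\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
If $k\geq3$, then $M$ is embeddable by \cite{BdM}. So in all cases $M=\partial\Omega$ as in section 1. Let $\cA$ be the family of compact sets $A$ such that $A\cup N$ has an admissible map. We apply Proposition \ref{cont} with $c=0$ and the set $D$ of section 4. Properties (1) and (2) were checked at the start of that section. Properties (3) and (4) are Propositions \ref{extb} and \ref{exth}.

Hence there is an admissible map $F$ on $\overline\Omega$. Since $M\cap N=\emptyset$, the map $F$ is immersive along $M$ and has no double pair in $M$. So $F|_M$ is a CR embedding into $\C^{2k-1}$.
\end{proof}

Corollary \ref{main2} follows from Theorem \ref{main1} together with \cite{K}, \cite{CCY} and \cite{T}.

\begin{proof}[{\bf Proof of Proposition \ref{main3}}]
The differential of a CR immersion of $M=S^{2k-1}/\Z_m$ into $\C^{2k-2}$ would embed the rank $k$ bundle $\C TM/T^{0,1}M$ in the trivial bundle of rank $2k-2$. That bundle is the sum of $k$ copies of a line bundle whose Chern class $x$ generates $H^2(M;\Z)=\Z_m$. The quotient bundle would have rank $k-2$ and total Chern class $(1+x)^{-k}$. But the term of degree $k-1$ in this class is
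\[\pm\binom{2k-2}{k-1}x^{k-1}\in H^{2k-2}(M;\Z)=\Z_m.\]
It is nonzero, because $x^{k-1}$ is a generator and the prime $m$ exceeds $2k-2$.
\end{proof}

\begin{rem}\label{cross}
The double curves cannot be avoided. Let $k=2$, and extend a CR embedding $F:M\to\C^3$ holomorphically to $\Omega$. Suppose that $F(\Omega)\cap F(M)=\emptyset$. Then $F$ maps $\Omega$ properly onto a hypersurface in $\C^3\setminus F(M)$, and is biholomorphic outside a compact set. This hypersurface has finitely many singular points, so it is normal, and $F$ is an isomorphism onto it. Thus if $\Omega$ has a singular point of embedding dimension greater than three, the filling passes through $M$ for \emph{every} CR embedding into $\C^3$.
\end{rem}

\begin{exa}
The lens space $M=S^3/\Z_3$ bounds the cone over the twisted cubic, whose vertex has embedding dimension four. On $\C^2/\Z_3$ consider
\[F(u,v)=(u^2v,\ uv^2,\ 2u^3+v^3).\]
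This map is an immersion away from the vertex. Where $uv\neq0$, its first two components determine $u/v$ and $u^3$. So its only double pairs are $(u,0)$, $(0,v)$ with $v^3=2u^3$. When the outer point $(0,v)$ reaches $M$, the inner point has $|u|=2^{-1/3}<1$. Hence $F$ embeds $M$ in $\C^3$. By Proposition \ref{main3}, $M$ does not even immerse in $\C^2$.
\end{exa}

\end{document}
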